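# Jantzen-Seitz representations of Hecke algebras and the last Jucys-Murphy element

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irreducible modules of the Hecke algebra $H_m$ at a root of unity whose restriction to $H_{m-1}$ is irreducible are characterised by a system of congruences on their partition labels. We obtain this characterisation directly from the definition of these modules, by evaluating one Jucys-Murphy element in the invariant form of a Specht module. No branching rule, crystal graph or canonical basis is needed. The same calculation applies to symmetric groups in positive characteristic.

## 1. Introduction

Jantzen and Seitz [JS] gave congruences on a regular partition $\lambda$ which ensure that the modular representation $D^\lambda$ of $\mathfrak S_m$ is irreducible over $\mathfrak S_{m-1}$. They conjectured that these congruences are also necessary. This was proved by Kleshchev [Kl1] using algebraic groups; see also Ford [Fo].

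Foda, Leclerc, Okado, Thibon and Welsh [FLOTW] showed that the same congruences answer the question for Hecke algebras at a complex $n$th root of unity. Their proof combines Ariki's theorem on canonical bases [Ar1], Kashiwara's formulas for the upper global basis, and the partition description of certain RSOS configuration sums [FOW].

The result can also be deduced from the modular branching rule. For Hecke algebras this rule was proved by Brundan [Br], using lowering operators in quantum $GL_N$. Another route goes through affine Hecke algebras [GV, Kl2], after which the crystal labels must be matched with those of the Specht modules [Ar2].

The purpose of this note is to give a short proof which uses none of these results. From representation theory we take only the construction of $D^\lambda$ by Dipper and James [DJ].

There are three steps. First, the quadratic relation shows that $D^\lambda$ restricts irreducibly exactly when the Jucys-Murphy element $X_m$ acts on it as a scalar. Next, the invariant form of the Specht module is a sum $B_1+\cdots+B_r$, with one term for each distinct part of $\lambda$, and we find that
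$$\langle X_mx,y\rangle=v^{\gamma_1}B_1(x,y)+\cdots+v^{\gamma_r}B_r(x,y),$$
where $v$ is the Hecke parameter and the $\gamma_s$ are explicit integers. Finally, the forms $B_s$ are linearly independent when $\lambda$ is $n$-regular. So $X_m$ is a scalar exactly when all the $\gamma_s$ agree modulo $n$, and these are the Jantzen-Seitz congruences.

As an application, we specialise the formula at $v=1$ and recover the theorem for symmetric groups.

## 2. Specht modules and words

Let $K$ be a field and $q\in K^\times$, and put $v=q^2$ and $\kappa=q-q^{-1}$. The Hecke algebra $H_m$ has generators $T_1,\dots,T_{m-1}$, subject to the braid relations and $T_p^2=(v-1)T_p+v$. We work with $R_p=q^{-1}T_p$, so that
$$R_p^{-1}=R_p-\kappa .$$
For $\sigma\in\mathfrak S_m$, let $R_\sigma$ be the product of the $R_p$ along a reduced word for $\sigma$.

Fix a partition $\lambda=(\lambda_1,\dots,\lambda_N)$ of $m$ with $N$ non-zero parts, and let $\lambda'$ be its conjugate. In exponent notation we write
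$$\lambda=(l_1^{a_1},\dots,l_r^{a_r}),\qquad l_1>\cdots>l_r>0,\quad a_s>0 .$$
The partition is *$n$-regular* if all $a_s<n$.

Let $V_m$ be the vector space whose basis is the set of words of length $m$ in the letters $1,\dots,N$. Concatenation is extended bilinearly and denoted by a dot. In the standard action of $H_m$ on $V_m$ [Ji], the generator $R_p$ acts on the letters in positions $p,p+1$ by
$$
k\cdot i\ \longmapsto\
\begin{cases}
i\cdot k & (k<i),\\
q\,(i\cdot i) & (k=i),\\
i\cdot k+\kappa\,(k\cdot i) & (k>i).
\end{cases}
\tag{1}
$$
Let $\langle\ ,\ \rangle$ be the bilinear form for which the words are orthonormal. By (1), each $R_p$ is self-adjoint. The words of *content* $\alpha=(\alpha_1,\dots,\alpha_N)$, that is, those in which each letter $i$ occurs $\alpha_i$ times, span a submodule $M^\alpha$. We write $\epsilon_i$ for the content of the letter $i$.

Divide the positions $1,\dots,m$ into consecutive intervals of lengths $\lambda'_1,\lambda'_2,\dots$, and let $C\subset\mathfrak S_m$ be the subgroup preserving each interval. Set
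$$
Y=\sum_{\sigma\in C}(-q)^{-\ell(\sigma)}R_\sigma,\qquad
\omega_h=\sum_{\sigma\in\mathfrak S_h}(-q)^{-\ell(\sigma)}\,\sigma(1)\cdots\sigma(h)\ \in V_h .
$$
For the word $w=(1\,2\cdots\lambda_1')\cdot(1\,2\cdots\lambda_2')\cdots$, formula (1) gives
$$z:=Yw=\omega_{\lambda'_1}\cdot\omega_{\lambda'_2}\cdots\ \in M^\lambda .$$
The Specht module and its quotient by the radical of the form are
$$S^\lambda=H_mz,\qquad D^\lambda=S^\lambda/\big(S^\lambda\cap(S^\lambda)^\perp\big).$$
The orthogonal is taken in $M^\lambda$, and it is a submodule of $M^\lambda$.

These are the modules of [DJ], written as left modules. The generator $x_\lambda$ of the permutation module of [DJ] corresponds to the word $1^{\lambda_1}2^{\lambda_2}\cdots$. For $d$ a distinguished coset representative, $T_dx_\lambda$ corresponds to $q^{\ell(d)}$ times a word. This identifies the two forms, and identifies the generators of $S^\lambda$ up to a power of $q$.

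**Theorem 2.1** [DJ]. *Let $n$ be the least positive integer with $1+v+\cdots+v^{n-1}=0$ in $K$, or $\infty$ if there is none. If $\lambda$ is $n$-regular, then $D^\lambda$ is non-zero and absolutely irreducible.*

We also need a form of the classical dominance lemma (cf. [Ja, DJ]), whose proof we recall.

**Lemma 2.2.** *If $i\ne j$ and $\lambda_i\ge\lambda_j$, then every $H_m$-homomorphism $\varphi:M^\lambda\to M^{\lambda+\epsilon_i-\epsilon_j}$ vanishes on $S^\lambda$.*

*Proof:* Since $\varphi(z)=Y\varphi(w)$, it suffices to show that $Yu=0$ for every word $u$ of content $\lambda+\epsilon_i-\epsilon_j$.

The set $I=\{k:\lambda_k\ge\lambda_i\}\setminus\{j\}$ contains $i$, and it indexes $t=|I|$ largest parts of $\lambda$. So the number of positions of $u$ occupied by letters of $I$ is
$$\lambda_1+\cdots+\lambda_t+1=1+\sum_b\min(t,\lambda'_b).$$
Hence some letter is repeated within one of the intervals.

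If $p$ and $p+1$ lie in the same interval, then $Y=Y'(1-q^{-1}R_p)$ for some $Y'\in H_m$, and so $YR_p=-q^{-1}Y$. By (1), exchanging two different adjacent letters in an interval therefore multiplies $Yu$ by a non-zero scalar. We may thus assume that the equal letters occupy positions $p,p+1$ of an interval. Then $(1-q^{-1}R_p)u=0$. ∎

## 3. The Jucys-Murphy element and the invariant form

In this section we assume that $\kappa\neq0$. Put $U_1=X_1=1$ and
$$U_m=R_1R_2\cdots R_{m-1},\qquad X_m=R_{m-1}\cdots R_1\,R_1\cdots R_{m-1},$$
so that $\langle X_mx,y\rangle=\langle U_mx,U_my\rangle$. The braid relations give
$$U_mR_p=R_{p+1}U_m\qquad(1\le p\le m-2).\tag{2}$$
Combining (2) with the identity obtained by reversing all products, we see that $X_m$ commutes with $H_{m-1}$.

We decompose any $x\in V_m$ according to the last letter:
$$x=\sum_{i=1}^N x_i\cdot i,\qquad x_i\in V_{m-1}.$$
For every $p\ge0$, define operators $L_{ji}$ on $V_p$ by
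$$U_{p+1}(u\cdot i)=\sum_{j=1}^N j\cdot L_{ji}(u).$$
These are the $L$-operators of [FRT], but we use only the following three immediate properties.

(a) By (2), $L_{ji}$ commutes with $H_p$. It maps $M^\alpha$ to $M^{\alpha+\epsilon_i-\epsilon_j}$.

(b) By (1) and $U_{p+1}=U_pR_p$, we have for $u\in V_{p-1}$
$$
L_{ji}(u\cdot k)=q^{\delta_{ik}}L_{ji}(u)\cdot k+
\begin{cases}\kappa\,L_{jk}(u)\cdot i&(k>i),\\ 0&(k\le i).\end{cases}
$$

(c) $L_{ji}=0$ for $j<i$, and $L_{jj}$ acts on $M^\alpha$ as $q^{\alpha_j}$. This follows from (b) by induction, since $L_{ji}=\delta_{ji}$ on $V_0$.

**Proposition 3.1.** *Let $x,y\in S^\lambda$.*

(i) $\displaystyle U_mx=\sum_{j=1}^N q^{\lambda_j+1-2j}\ j\cdot x_j$.

(ii) *If $\lambda_i=\lambda_{i+1}$, then $\langle x_{i+1},y_{i+1}\rangle=v\,\langle x_i,y_i\rangle$.*

*Proof:* For $i<j$, property (a) and Lemma 2.2 give $L_{ji}x=0$. Collecting by (b) the terms which end in the letter $i$, we get
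$$q\,L_{ji}x_i+\kappa\sum_{k>i}L_{jk}x_k=0\qquad(i<j).\tag{3}$$

(i) Fix $j$ and put $A_i=\sum_{k\ge i}L_{jk}x_k$. Then (3) says that $A_i=q^{-2}A_{i+1}$ for $i<j$, while (c) gives $A_j=q^{\lambda_j-1}x_j$. Hence $A_1=q^{\lambda_j+1-2j}x_j$. By the definition of the $L_{jk}$, the part of $U_mx$ which begins with $j$ is $j\cdot A_1$.

(ii) Take $j=i+1$. By (3) and (c),
$$L_{ji}x_i=-\kappa\,q^{\lambda_j-2}x_j .$$
The adjoint of $L_{ji}:M^{\lambda+\epsilon_j-\epsilon_i}\to M^\lambda$ is also an $H_m$-homomorphism. Since $\lambda_j=\lambda_i$, it kills $y$ by Lemma 2.2. Therefore, using (b) and (c),
$$
0=\langle L_{ji}(x_i\cdot j),y\rangle
=\langle L_{ji}x_i,y_j\rangle+\kappa\langle L_{jj}x_i,y_i\rangle
=\kappa\,q^{\lambda_j}\big(\langle x_i,y_i\rangle-v^{-1}\langle x_j,y_j\rangle\big).
$$
Since $\kappa\ne0$, this proves (ii). ∎

Now group the rows of equal length. Put $h_0=0$, and for $1\le s\le r$ put
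$$
h_s=a_1+\cdots+a_s,\qquad
\gamma_s=l_s-h_{s-1}-h_s,\qquad
B_s(x,y)=\sum_{h_{s-1}<i\le h_s}\langle x_i,y_i\rangle .
$$
Write $[a]=1+v^{-1}+\cdots+v^{1-a}$. Proposition 3.1(ii) shows that, for $x,y\in S^\lambda$,
$$B_s(x,y)=[a_s]\,\langle x_{h_s},y_{h_s}\rangle .\tag{4}$$

**Corollary 3.2.** *For $x,y\in S^\lambda$,*
$$\langle x,y\rangle=\sum_{s=1}^rB_s(x,y),\qquad \langle X_mx,y\rangle=\sum_{s=1}^r v^{\gamma_s}B_s(x,y).$$

*Proof:* The first formula is clear. By Proposition 3.1(i),
$$\langle X_mx,y\rangle=\langle U_mx,U_my\rangle=\sum_i v^{\lambda_i+1-2i}\langle x_i,y_i\rangle .$$
For $h_{s-1}<i\le h_s$, Proposition 3.1(ii) gives $\langle x_i,y_i\rangle=v^{i-h_s}\langle x_{h_s},y_{h_s}\rangle$. These rows therefore contribute
$$\sum_{h_{s-1}<i\le h_s}v^{\,l_s+1-i-h_s}\langle x_{h_s},y_{h_s}\rangle=v^{\gamma_s}[a_s]\langle x_{h_s},y_{h_s}\rangle,$$
which is $v^{\gamma_s}B_s(x,y)$ by (4). ∎

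**Proposition 3.3.** *If $\lambda$ is $n$-regular, with $n$ as in Theorem 2.1, then $B_1,\dots,B_r$ are linearly independent as forms on $S^\lambda$.*

*Proof:* Suppose that $\sum_t d_tB_t=0$ is a non-trivial relation. Let $s$ be the least index with $d_s\ne0$, and put $h=h_s$. The partition $\lambda$ has a column of height $h$, so $\omega_h$ is one of the factors of $z$.

By Proposition 3.1(i), $U_m$ acts on $S^\lambda$ by moving the last letter of each word to the front and multiplying by a power of $q$ which depends only on that letter. All the words occurring in $\omega_k$ have the same letters. So $U_m^k$ sends any vector $u\cdot\omega_k\in S^\lambda$ to a non-zero multiple of $\omega_k\cdot u$. Since $U_m$ is invertible, every cyclic rearrangement of the factors of $z$ generates $S^\lambda$. In particular, there is a generator of the form
$$y=u\cdot\omega_h .$$

We have $y_i=0$ for $i>h$, and $y_h=u\cdot\omega_{h-1}$. So $B_t(x,y)=0$ for $t>s$, and by (4) the relation reduces to
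$$d_s\,[a_s]\,\langle x,\ u\cdot\omega_{h-1}\cdot h\rangle=0\qquad\text{for all }x\in S^\lambda .$$
Here $[a_s]\ne0$ because $a_s<n$. Thus $u\cdot\omega_{h-1}\cdot h$ belongs to the submodule $(S^\lambda)^\perp$.

Now sort the words of $\omega_h$ according to the position of the letter $h$. By (1),
$$y=\Big(1+\sum_{k=1}^{h-1}(-q)^{-k}R_{m-k}\cdots R_{m-1}\Big)\,(u\cdot\omega_{h-1}\cdot h).$$
Hence $y\in(S^\lambda)^\perp$. Since $y$ generates $S^\lambda$, this forces $D^\lambda=0$, contrary to Theorem 2.1. ∎

## 4. Irreducible restrictions

Let $K=\mathbb C$, and let $v$ be a primitive $n$th root of unity with $n\ge2$. Then $\kappa\ne0$, and $n$ is the integer of Theorem 2.1. Any algebraically closed field containing such a $v$ would serve equally well. The case $m=1$ is trivial, so we take $m\ge2$.

**Lemma 4.1.** *An irreducible $H_m$-module $D$ is irreducible over $H_{m-1}$ if and only if $X_m$ acts on $D$ as a scalar.*

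*Proof:* Since $X_m$ commutes with $H_{m-1}$, the condition is necessary by Schur's lemma.

Conversely, suppose that $X_m$ acts as $c$. Then $c\ne0$, since $X_m$ is invertible. Put $R=R_{m-1}$. From $X_m=RX_{m-1}R$ we obtain, as operators on $D$,
$$X_{m-1}=cR^{-2}=c(1-\kappa R^{-1}),\qquad\text{whence}\qquad R=\kappa+\frac{c-X_{m-1}}{c\kappa}.$$
So $R$ acts as an element of $H_{m-1}$, and every $H_{m-1}$-submodule of $D$ is an $H_m$-submodule. ∎

The main theorem of [FLOTW] (Theorem 5.1 there) now follows.

**Theorem 4.2.** *Let $\lambda=(l_1^{a_1},\dots,l_r^{a_r})$ be an $n$-regular partition of $m$. The restriction of $D^\lambda$ to $H_{m-1}$ is irreducible if and only if $r=1$ or*
$$a_s+l_s-l_{s+1}+a_{s+1}\equiv0\pmod n\qquad(1\le s<r).\tag{5}$$
*In that case $X_m$ acts on $D^\lambda$ as $v^{\,l_1-a_1}$.*

*Proof:* By the definition of $D^\lambda$, the element $X_m$ acts on it as a scalar $c$ if and only if $\langle(X_m-c)x,y\rangle=0$ for all $x,y\in S^\lambda$. By Corollary 3.2, this means that
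$$\sum_{s=1}^r(v^{\gamma_s}-c)B_s=0 .$$
By Proposition 3.3, this holds if and only if $v^{\gamma_s}=c$ for every $s$. So by Lemma 4.1, the restriction is irreducible if and only if $\gamma_1\equiv\cdots\equiv\gamma_r\pmod n$. It remains to note that
$$\gamma_s-\gamma_{s+1}=a_s+l_s-l_{s+1}+a_{s+1},\qquad\gamma_1=l_1-a_1 .\qquad\blacksquare$$

**Example 4.3.** For $\lambda=(2,1)$, the module $S^\lambda$ has basis $121-q^{-1}211$ and $112-q^{-1}121$. In this basis,
$$
B_1=\begin{pmatrix}1+v^{-1}&-q^{-1}\\-q^{-1}&v^{-1}\end{pmatrix},\qquad
B_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad(\gamma_1,\gamma_2)=(1,-2).
$$
The form $vB_1+v^{-2}B_2$ is a multiple of $B_1+B_2$ only when $n=3$. Since $\det(B_1+B_2)=1+v^{-1}+v^{-2}$, this is exactly the case in which $D^\lambda$ has dimension one.

The original theorem of Jantzen-Seitz and Kleshchev is obtained by letting $q$ tend to $1$.

**Theorem 4.4** [JS, Kl1]. *Let $K$ be an algebraically closed field of prime characteristic $n$, and let $\lambda$ be $n$-regular. The $K\mathfrak S_m$-module $D^\lambda$ is irreducible over $\mathfrak S_{m-1}$ if and only if $r=1$ or (5) holds.*

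*Proof:* Apply Proposition 3.1 and Corollary 3.2 over $\mathbb Q(q)$, taking $x,y$ in the $\mathbb Z[q,q^{-1}]$-span of the vectors $R_\sigma z$. These are identities with coefficients in $\mathbb Z[q,q^{-1}]$, so they remain true in $K$ at $q=1$. Hence (4) and the proof of Proposition 3.3 remain valid, with $[a_s]=a_s\ne0$.

Since $X_m-1=R_{m-1}(X_{m-1}-1)R_{m-1}+\kappa R_{m-1}$, we have
$$\frac{X_m-1}{\kappa}=\sum_{p<m}R_{m-1}\cdots R_{p+1}R_pR_{p+1}\cdots R_{m-1}.$$
At $q=1$ this becomes $J_m=\sum_{p<m}(p,m)$, and the Laurent polynomial $(v^\gamma-1)/\kappa$ takes the value $\gamma$. Subtract the two formulas of Corollary 3.2, divide by $\kappa$, and then specialise. This gives
$$\langle J_mx,y\rangle=\sum_s\gamma_sB_s(x,y).$$
So $J_m$ is a scalar on $D^\lambda$ if and only if all the $\gamma_s$ agree modulo $n$.

Finally, Lemma 4.1 holds with $J_m$ in place of $X_m$. Indeed, $J_m$ commutes with $\mathfrak S_{m-1}$, and $J_m=\tau J_{m-1}\tau+\tau$ with $\tau=(m-1,m)$. So if $J_m$ acts as $c$, then $\tau$ acts as $c-J_{m-1}$. ∎

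## 5. Discussion

The Jantzen-Seitz congruences say that the coefficients $v^{\gamma_s}$ in Corollary 3.2 are all equal. Their common value also has a meaning for the lattice models. The partitions satisfying (5) are divided in [FOW, FLOTW] into sets $FOW(n,j)$, according to the residue $j$ of $l_1-a_1$. By Theorem 4.2, the non-empty partitions in $FOW(n,j)$ label exactly those irreducible modules on which $X_m$ acts as $v^j$. The expression of the generating series as branching functions still rests on [FOW], and we do not reprove it.

Several of the ingredients are known. Lemma 4.1 is a very special case of the description of the endomorphism algebra of $D\!\downarrow$ by means of the last Jucys-Murphy element; see [GV, Kl2]. The action of this element on restricted Specht modules of symmetric groups was studied by Ellers and Murray [EM]. For rectangular $\lambda$, Proposition 3.1(i) is the familiar rotation of invariant tensors (see for instance [We]). Proposition 3.1(ii) reflects the invariance of the quantum trace.

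Congruences of the same form as (5) appear in the criterion of Abe and Nakashima [AN] for the two evaluation modules of a quantum loop algebra at a root of unity to be isomorphic. The present argument was suggested by the analogous comparison of the two evaluation maps of the affine Hecke algebra. We have not found Corollary 3.2, or its use together with Proposition 3.3, in the literature.
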